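\documentclass[aps,amsmath,amssymb,10pt]{revtex4}

\begin{document}

\title{Static monsters: large entropy without collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monsters are configurations of fixed ADM mass and surface area whose matter entropy can be made arbitrarily large. The known examples collapse to black holes. We construct monsters that are static, horizonless and geodesically complete. They are charged perfect fluid stars with a long, matter-filled throat. They obey the dominant and strong energy conditions, their curvature is bounded independently of their entropy, and they can be made linearly stable against radial perturbations.

We then show that the construction is optimal. For static spherical matter obeying the dominant energy condition, with at most the entropy density of radiation, we prove two bounds. The first is of order $A^{3/4}Z^{1/4}$, where $e^Z$ is the redshift factor of the center. The second is $A/4\theta$ to leading order, if the local temperature is at least $\theta/2\pi r$. The static monsters attain the leading coefficients of both. They reach area scaling while the thermal wavelength is still short compared with the curvature radius. Beyond $A/4$ this condition fails and their entropy is only formal.
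\end{abstract}

\maketitle

\section{Introduction: Must a Monster Collapse?}
The entropy of a fluid is the integral of its entropy density over proper volume. For radiation in a nearly flat ball of surface area $A$, avoiding collapse limits it to $S\lesssim A^{3/4}$ \cite{tHooft}, far below the black hole value $A/4$. (We set $\hbar=c=G=k_B=1$ and use Gaussian units.) In curved space a small surface can enclose a large volume. Sorkin, Wald and Zhang \cite{SWZ} and Hsu and Reeb \cite{HR1,HR2} used this to construct {\it monsters}: initial data of fixed mass and area, with small curvature and unbounded entropy.

These monsters emerge from a white hole and end in a black hole. Hsu and Reeb argued, for neutral matter, that this is the fate of any configuration with entropy well above $A^{3/4}$ \cite{HR1}. Later work has removed some of the pathologies, each time at a price. Bahrami \cite{Bahrami} modified the past to avoid the white hole, but his spacetimes obey only the weak energy condition and still collapse. Entropy of order $A$ occurs on light-sheets in cosmology and in slowly fed black holes \cite{BFL}. It also occurs in static stars of stiff matter \cite{Banks}, where $s\sim\rho^{1/2}$ gives area scaling by dimensional analysis, and in gases bounded by shells or surrounding a black hole \cite{Riojas}. Closest to the present work is the static, horizonless condensate of Yokokura \cite{Yokokura}, which has $S=A/4$. Its curvature is nearly Planckian, and its tangential pressure greatly exceeds its energy density.

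This leaves two questions. Can a monster with small curvature, obeying the usual energy conditions, avoid collapse altogether? If so, how much entropy can it hold? The answer to the first is yes, provided the fluid may carry electric charge (Sect.~\ref{construct}), and the monster can even be radially stable (Sect.~\ref{stability}). In the classical fluid model of \cite{HR2} its entropy is unbounded. If the temperature is required to stay above $\theta/2\pi r$, the supremum is asymptotically $A/4\theta$ (Sect.~\ref{bounds}). Section~\ref{validity} discusses the physical range of these results.

The starting point is the balance of gravity and electric repulsion in extremal dust \cite{MP}. Charged stars with and without pressure are known to approach an extremal black hole as quasi-black holes \cite{LW,MH,LZ}, developing a long and essentially empty throat. We fill the throat with matter. Its mass is then spread over an arbitrarily large volume, so it can be cold and carry much entropy per unit energy.

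\section{Constructing Static Monsters}\label{construct}
We prove the following.

\medskip\noindent
{\it Fix $M>0$, $A>4\pi M^2$ and $0<w\le1$. There is a family of static, spherically symmetric, asymptotically flat Einstein--Maxwell--perfect fluid stars of ADM mass $M$ and surface area $A$ with these properties:
\begin{itemize}
\item[(i)] Each is geodesically complete and has no horizon.
\item[(ii)] The fluid obeys $0\le p\le\rho/3$ and has subluminal sound speed. The dominant and strong energy conditions hold.
\item[(iii)] The curvature is at most $C/M^2$ and the charge-to-mass ratio at most $C$, with one constant $C$ for the whole family.
\item[(iv)] The fluid contains a thermal component with $p=w\rho_{\rm th}$ and $s\propto\rho_{\rm th}^{1/(1+w)}$, whose entropy is unbounded on the family.
\end{itemize}}

\noindent
The metric will be continuously differentiable and piecewise smooth. The density may jump across a few spheres, as in the Kruskal--FRW monsters of \cite{HR2}, but there are no thin shells.

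\subsection{Field equations}
Write
\begin{equation}\label{metric}
ds^2=-N^2dt^2+\Gamma^{-2}dr^2+r^2d\Omega^2\,,\qquad N,\Gamma>0\,,
\end{equation}
so that $\Gamma^2$ is the function $\epsilon(r)$ of \cite{HR2}. A prime denotes $d/dr$. A dot denotes $d/d\tau$, where $d\tau=dr/r\Gamma$ is proper distance in units of $r$. Define
\begin{equation}
y=\dot N/N\,,\qquad u=y+\Gamma\,,\qquad b=r\Gamma\,.
\end{equation}
The acceleration of a static observer is $y/r$. For total energy density $\varrho$, radial pressure $p_\parallel$ and tangential pressure $p_\perp$, Einstein's equations read
\begin{equation}\label{einstein}
8\pi r^2\varrho=1-\Gamma^2-2\dot\Gamma\,,\qquad
8\pi r^2p_\parallel=\Gamma^2-1+2\Gamma y\,,\qquad
8\pi r^2p_\perp=\dot u+y^2\,.
\end{equation}
With $h=\varrho+p_\parallel$, the first two give
\begin{equation}\label{H}
H\equiv4\pi r^2h=\Gamma y-\dot\Gamma=\Gamma(u-b')\,.
\end{equation}

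For a perfect fluid with enclosed charge $q(r)$ and electric field $E=q/r^2$, we have $\varrho=\rho+E^2/8\pi$, $p_\parallel=p-E^2/8\pi$ and $p_\perp=p+E^2/8\pi$. Thus $h=\rho+p$. Setting $P=16\pi r^2p$, the system (\ref{einstein}) is equivalent to (\ref{H}) together with
\begin{align}
\dot u&=1+P-u^2\,,\label{u}\\
q^2/r^2&=(1-\Gamma)^2-2(u-1)\Gamma+P/2\,.\label{q}
\end{align}
Gauss's law fixes the charge density $\sigma=\dot q/4\pi r^3$. Differentiating (\ref{q}) gives the equation of hydrostatic equilibrium,
\begin{equation}\label{hydro}
(q^2)'=2ry(u-b')+8\pi r^4p'\,,\qquad\text{i.e.}\qquad \sigma q/r=hy+\dot p\,.
\end{equation}
So we may prescribe $p$ and one of $\Gamma$, $h$. This yields an exact solution as long as $\Gamma>0$ and the right side of (\ref{q}) is positive.

\subsection{Core, throat and envelope}
The equations are invariant under $r\to Lr$, $q\to Lq$, with densities and pressures scaled by $L^{-2}$. We set $L=1$ for now. Fix radii $0<r_0<1\le r_1<R$, a real exponent $\nu$, and a number
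\begin{equation}\label{lambda}
\lambda>\max\left\{1,\ \frac{1+w}{4w}\right\}.
\end{equation}
The family is labeled by a small parameter $\eta>0$. Constants in $O(\cdot)$ may depend on the fixed parameters but not on $\eta$. Put $p=\eta\hat p/16\pi$ and prescribe
\begin{equation}\label{profile}
\begin{array}{llll}
\text{core:}&0\le r\le r_0\,,\quad&\hat p=r_0^\nu\,,&\Gamma=1-\kappa r^2\,,\\[3pt]
\text{throat:}&r_0\le r\le1\,,&\hat p=r^\nu\,,&\Gamma=\lambda P=\lambda\eta\,r^{\nu+2}\,,\\[3pt]
\text{inner envelope:}\quad&1\le r\le r_1\,,&\hat p=r^4\,,&h=\eta r^4/4\pi\,,\\[3pt]
\text{outer envelope:}&r_1\le r\le R\,,&\hat p=r_1^4\,\dfrac{R-r}{R-r_1}\,,\quad&h=\eta r_1^4/4\pi\,.
\end{array}
\end{equation}
The choice $\kappa r_0^2=1-\lambda\eta r_0^{\nu+2}$ makes $\Gamma$ continuous at $r_0$. The throat has proper length of order $1/\eta$.

\emph{The function $u$.} In the core, with $z=r^2$, Eq.~(\ref{u}) becomes
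\begin{equation}
2z(1-\kappa z)\,\frac{du}{dz}=1+\eta r_0^\nu z-u^2\,.
\end{equation}
This is a nonresonant Briot--Bouquet equation, so it has a unique analytic solution with $u(0)=1$, namely $u=1+P/4+O(r^4)$. Hence $\dot u>0$ near the center. At a first zero of $\dot u$ we would have $\ddot u=\dot P>0$, which is impossible. Therefore
\begin{equation}\label{core}
\dot u>0\,,\qquad 0<u-1<P/2\qquad\text{for }0<r\le r_0\,.
\end{equation}
Further out, (\ref{u}) keeps $u$ between $1$ and $(1+\max P)^{1/2}$ as long as $b>0$. Thus
\begin{equation}\label{usmall}
u=1+O(\eta)\,,\qquad \dot u=O(\eta)\,,\qquad y=1-\Gamma+O(\eta)\,.
\end{equation}

\emph{The envelope.} Here $b$ solves $b'=u-f/b$, with $f=4\pi r^3h$ and $b(1)=\lambda\eta=\lambda f(1)$. Wherever $b=\lambda f$ we have $b'\ge1-1/\lambda$, while $\lambda f'=O(\eta)$. So $b\ge\lambda f$ throughout for small $\eta$. It follows that $b\ge\lambda\eta+(1-1/\lambda)(r-1)$, and the solution extends to $R$. Inserting this lower bound into $f/b$ and integrating gives
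\begin{equation}\label{benv}
b=r-1+O(\eta\ln\eta^{-1})\,.
\end{equation}
The envelope is therefore a dilute atmosphere on an almost extremal Reissner--Nordstr\"om geometry, $\Gamma\approx1-1/r$.

\emph{The charge.} In the core, (\ref{hydro}) reads
\begin{equation}
(q^2)'=2r\,(u-1+\kappa r^2)(u-1+3\kappa r^2)\,,\qquad q(0)=0\,.
\end{equation}
By (\ref{core}), $q/r^3$ is a smooth positive function of $r^2$, bounded above and below uniformly in $\eta$. For $r_0\le r\le R$, Eq.~(\ref{q}) gives $q/r=1-\Gamma+O(\eta)$, which is bounded away from zero. So the electric field is real and regular.

\emph{The exterior.} At the surface $p=0$. Set $Q=q(R)$ and $M=R-u(R)b(R)$. Then (\ref{q}) gives
\begin{equation}
\Gamma(R)^2=1-\frac{2M}{R}+\frac{Q^2}{R^2}\,,\qquad M^2-Q^2=(u^2-1)b^2\big|_R\,.
\end{equation}
We attach the Reissner--Nordstr\"om exterior with these parameters and normalize $N(R)=\Gamma(R)$. The function $y$ is continuous because $\Gamma$ and $p_\parallel$ are, so the junction conditions hold. The exterior contains no horizon, since $M+b\sqrt{u^2-1}<M+ub=R$.

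By (\ref{benv}), $M\to1$ as $\eta\to0$, locally uniformly in $R$. Also $M$ is continuous in $R$. Given any target value $R/M>1$, choose $r_1$ below it. For small $\eta$ the intermediate value theorem gives an $R$ that realizes the target exactly. Rescaling by $L$ then fixes $M$ and $A$ at their prescribed values, with $L/M\to1$.

\subsection{Matter and global structure}
In the core, (\ref{H}) and (\ref{core}) give $H\ge3\kappa r^2\,\Gamma(r_0)=3\kappa r_0^2\lambda P$, which exceeds $P$ for small $\eta$. In the throat $b'=(\nu+3)\Gamma$, so
\begin{equation}\label{hthroat}
h=4\lambda p\,[1+O(\eta)]\,.
\end{equation}
In the envelope $h\ge4p$ by definition. Hence $\rho\ge3p\ge0$ everywhere. The fluid obeys the dominant and strong energy conditions, and so does the Maxwell field.

We write $\rho=\rho_0+\rho_{\rm th}$, where $\rho_0$ is the rest mass density of the particles that carry the charge, and $p=(\gamma-1)\rho_{\rm th}$. We take $\gamma=1+w$ in the throat, and $\gamma=5/3$ (a monatomic gas) in the core and envelope. Charge, rest mass and entropy move with the fluid, and $\gamma$ is the adiabatic index. The composition varies from layer to layer.

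By (\ref{lambda}) and (\ref{hthroat}), $\rho_0=h-\gamma p/(\gamma-1)$ is at least a fixed positive fraction of $h$ in every zone. The squared sound speed is $\gamma p/h\le1/2$. By (\ref{hydro}), $\sigma/h=(y+\dot p/h)\,r/q$. This is uniformly bounded: in the core $\dot p=0$ and both $y$ and $q/r$ are of order $r^2$, while elsewhere $\dot p/h=O(1)$. So $\sigma/\rho_0$ is uniformly bounded too.

The components of the Riemann tensor in the static frame are linear combinations of $\rho$, $p$, $E^2$ and $(1-\Gamma^2)/r^2$. The estimates above bound each of these uniformly in $\eta$. This completes (ii) and (iii).

The center is regular, because $\Gamma$ and $\ln N=\int y\,dr/b$ are smooth functions of $r^2$ there and $\Gamma(0)=1$. Since $y>0$ for $r>0$, we have $0<N(0)\le N<1$. The static slices are complete Riemannian manifolds. Along a geodesic with affine parameter $v$, the quantity $N^2dt/dv$ is conserved, so $dt/dv$ and the spatial speed are bounded. Every geodesic is therefore complete. Radial light rays connect every point with past and future null infinity. This proves (i).

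\subsection{Entropy}
As in \cite{HR2}, the thermal component in the throat is assigned the entropy density
\begin{equation}
s=\alpha\,(\rho_{\rm th}+p)^\beta\,,\qquad\beta=\frac1{1+w}<1\,,
\end{equation}
with a constant $\alpha$. We assign no entropy to the core and envelope; any they carry only increases the total. Restoring $L$,
\begin{equation}\label{Sgeneral}
S=4\pi\int_{r_0L}^{L}\frac{r^2s\,dr}{\Gamma}
=\frac{4\pi\alpha}{\lambda}\left(\frac{1+w}{16\pi w}\right)^{\beta}L^{3-2\beta}\,\eta^{\beta-1}\int_{r_0}^1x^{(\beta-1)\nu}dx\,.
\end{equation}
This diverges as $\eta\to0$ at fixed $M$ and $A$, which proves (iv).

For radiation, $w=1/3$, the temperature obeys $4p=Ts=\alpha^4T^4$. Since $\Gamma=\lambda P$, the entropy element is simply $dS=dr/\lambda T$. The case $\nu=-4$ will turn out to be optimal. There
\begin{equation}\label{theta}
T=\frac{\theta}{2\pi r}\,,\qquad \eta=\frac{\alpha^4\theta^4}{4\pi^3L^2}\,,\qquad
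S=\frac{1-r_0^2}{\lambda}\,\frac{A_L}{4\theta}\,,
\end{equation}
where the second equation defines $\theta$ and $A_L=4\pi L^2$ is the area of the mouth of the throat. Because $y\approx1$ in the throat, $\theta$ is the ratio of $T$ to the Unruh temperature of a static observer, up to $O(\eta)$. Taking $L\to\infty$ at any fixed $\theta$ sends $\eta\to0$ and gives $S\propto A$.

We will also need the redshift of the center relative to the mouth:
\begin{equation}\label{Z}
Z\equiv\ln\frac{N(L)}{N(0)}=\int\frac{y\,dr}{b}=\frac{1-r_0^2}{2\lambda\eta}+O(\ln\eta^{-1})\qquad(\nu=-4)\,.
\end{equation}
The first term comes from the throat and the logarithm from the core. The envelope adds only another logarithm.

\section{Evolution and Stability}\label{stability}
A static solution could still collapse when slightly disturbed. We now exclude this for linear, spherically symmetric disturbances.

\medskip\noindent
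{\it If the surface radius exceeds $9M$, take $r_1=9$ in (\ref{profile}). Then for all sufficiently small $\eta$ the star is linearly stable against adiabatic radial perturbations: all squared frequencies are bounded below by some $\omega_0^2>0$, which depends on $\eta$.}

\subsection{The pulsation equation}
The equation we need is the charged version \cite{Glazer} of Chandrasekhar's \cite{Chandra}. We derive it here because it is especially simple in our variables. In comoving coordinates, let $D_t=N^{-1}\partial_t$ and let $D$ be the proper radial derivative. Put $U=D_tr$, $\Gamma=Dr$, $a=D\ln N$, and define $m$ by $\Gamma^2=1+U^2-2m/r+q^2/r^2$. The charge $q$ inside each fluid shell is constant, and \cite{MS}
\begin{gather}
D_tU=\Gamma a-\frac m{r^2}+\frac{q^2}{r^3}-4\pi rp\,,\label{accel}\\
D_t\Gamma=aU\,,\qquad D_tm=-4\pi r^2pU\,,\qquad ha=\frac{\sigma q}{r^2}-Dp\,.\label{euler}
\end{gather}

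Let $\Delta$ denote the change following a fluid shell, and put $\xi=\Delta r$ and $\chi=r^2\xi/N$. The first two equations in (\ref{euler}) give $\Delta\Gamma=a\xi$ and $\Delta m=-4\pi r^2p\xi$. The fractional change of volume is then
\begin{equation}
\Theta=\frac{2\xi}r+\frac{D\xi-a\xi}{\Gamma}=\frac{N\dot\chi}{r^3\Gamma}\,,
\end{equation}
and $\Delta p=-\gamma p\Theta$, $\Delta\rho=-h\Theta$, $\Delta\sigma=-\sigma\Theta$. Using $\Delta(Dp)=D\Delta p-(\Theta-2\xi/r)Dp$, the last equation in (\ref{euler}) yields
\begin{equation}
h\,\Delta a=-D\Delta p-a\,\Delta p-\frac{2\xi}r\,(2Dp+ha)\,.
\end{equation}
Insert these into the variation of (\ref{accel}), and eliminate $m$ with the static form of the same equation. This gives
\begin{equation}
\frac{\partial_t^2\xi}{N^2}=-\frac\Gamma h\left[D\Delta p+\left(a+\frac{4\pi rh}\Gamma\right)\Delta p\right]
+\left[a^2-E^2-8\pi p-\frac{4\Gamma Dp}{rh}\right]\xi\,.
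\end{equation}
By (\ref{H}), $a+4\pi rh/\Gamma=D\ln(N^2/\Gamma)$. By (\ref{einstein}), $r^2(a^2-E^2-8\pi p)=-\dot u$. With $W=N^3/r^3\Gamma^2$ we obtain
\begin{equation}\label{pulse}
\frac{Whr^2}{N^2}\,\partial_t^2\chi=\frac{d}{d\tau}\left(W\gamma p\,\dot\chi\right)-W\left(h\dot u+4\Gamma\dot p\right)\chi\,.
\end{equation}
The boundary conditions are that $\chi=O(r^3)$ at the center, that $\chi$ and $\Delta p$ are continuous at the interfaces, and that $\chi$ is bounded with $\Delta p=0$ at the surface. Equation (\ref{pulse}) then conserves $K[\partial_t\chi]+I[\chi]$, where
\begin{equation}
K[\chi]=\int\frac{Whr^2}{N^2}\,\chi^2\,d\tau\,,\qquad
I[\chi]=\int W\left[\gamma p\,\dot\chi^2+(h\dot u+4\Gamma\dot p)\,\chi^2\right]d\tau\,.
\end{equation}
It suffices to prove that $I\ge\omega_0^2K$.

\subsection{Positivity of the energy}
We again set $L=1$. In the core $\dot p=0$. By (\ref{core}) and the expansion of $u$ at the center, $\dot u/r^2$ has a positive lower bound. So the core's contribution to $I$ is at least a positive multiple of its contribution to $K$.

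Outside the core we use Legendre's device of adding a total derivative, here that of $Wpg\chi^2$. From (\ref{H}), $\dot W/W=y-3\Gamma+2H/\Gamma$. Since $p(R)=0$, the contribution of $r_0\le r\le R$ to $I$ is
\begin{equation}\label{square}
Wpg\chi^2\Big|_{r_0}+\int W\left[\gamma p\left(\dot\chi+\frac{g\chi}\gamma\right)^2+{\cal D}\,\chi^2\right]d\tau
\end{equation}
for any continuous, piecewise smooth $g$, where
\begin{equation}
{\cal D}=h\dot u+(4\Gamma+g)\,\dot p+p\left[\dot g+g\left(y-3\Gamma+\frac{2H}\Gamma\right)-\frac{g^2}\gamma\right].
\end{equation}
Choose
\begin{equation}
g=\mu-\tfrac92\,\Gamma^2\,,
\end{equation}
with a small constant $\mu\in(0,1)$. For small $\eta$ the boundary term in (\ref{square}) is nonnegative. Because $\dot g=-9\Gamma(\Gamma y-H)$, the terms proportional to $\Gamma H$ cancel in ${\cal D}$. We drop the positive term $2p\mu H/\Gamma$ and use $g^2/\gamma\le\mu^2+81\Gamma^4/4\gamma$. We also use (\ref{usmall}) and the fact that $h=O(\eta)$ outside the core. For $\hat{\cal D}=16\pi{\cal D}/\eta$ this gives
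\begin{equation}\label{D}
\hat{\cal D}\ge\left(\mu+4\Gamma-\tfrac92\Gamma^2\right)b\,\hat p'
+\hat p\left[\mu(1-4\Gamma)-\mu^2-\tfrac{27}2\Gamma^2(1-2\Gamma)-\frac{81}{4\gamma}\Gamma^4\right]-O(\eta)\,.
\end{equation}
We examine the three zones in turn.

In the throat, $\Gamma$ and $b$ are $O(\eta)$, so $\hat{\cal D}\ge\hat p\,(\mu-\mu^2)-O(\eta)$.

In the inner envelope, $b\hat p'=4\Gamma\hat p$ and $\gamma=5/3$, so
\begin{equation}
\hat{\cal D}\ge\hat p\left[\mu-\mu^2+\Gamma^2\left(\tfrac52+9\Gamma-\tfrac{243}{20}\Gamma^2\right)\right]-O(\eta)\,.
\end{equation}
The quadratic in parentheses is concave. It equals $5/2$ at $\Gamma=0$ and $9/10$ at $\Gamma=8/9$. By (\ref{benv}), $\Gamma\le8/9+o(1)$ for $r\le9$, so the quadratic is positive throughout this zone.

In the outer envelope $\hat p'$ is a negative constant, and
\begin{equation}
\hat{\cal D}\ge\hat p\,\Gamma^2\left(-\tfrac{27}2+27\Gamma-\tfrac{243}{20}\Gamma^2\right)
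+\Gamma\left(\tfrac92\Gamma-4\right)b\,|\hat p'|-O(\mu)-O(\eta)\,.
\end{equation}
As $\eta\to0$, $\Gamma$ tends uniformly to $1-1/r\in[8/9,1)$. On this range the quadratic in parentheses is increasing and at least $9/10$. In the limit, the first term is positive except at $r=R$, and the second is positive except at $r=9$. Their sum therefore has a positive minimum on $[9,R]$.

Choosing first $\mu$ and then $\eta$ small enough makes $\hat{\cal D}$ bounded below by a positive constant on all of $[r_0,R]$. The choice can be made uniformly for $R$ near the target value. For each such $\eta$ the function $hr^2/N^2$ is bounded, so (\ref{square}) is at least a positive multiple of the corresponding part of $K$. Together with the core this gives $I\ge\omega_0^2K$, as claimed.

\section{Entropy Bounds for Static Matter}\label{bounds}
Could some other static arrangement hold more entropy? We now allow arbitrary matter, charged or not, with anisotropic pressures and no assumption of thermal equilibrium.

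\medskip\noindent
{\it Consider a ball of area $A=4\pi R^2$ with a regular center and a continuously differentiable, piecewise smooth metric (\ref{metric}). Suppose that the dominant energy condition holds and that $s\le\alpha h^{3/4}$. Let $Z=\int y_+\,d\tau$, where $y_+=\max(y,0)$; this is $\ln[N(R)/N(0)]$ when $N$ increases outward. Then
\begin{equation}\label{bound1}
S\le(4\pi)^{1/4}\alpha\left(\frac A{8\pi}\right)^{3/4}\left(Z^{1/3}+9\right)^{3/4}.
\end{equation}
If also $s\le2\pi rh/\theta$, as for radiation at temperature $T\ge\theta/2\pi r$, then
\begin{equation}\label{bound2}
S\le\frac A{4\theta}\,(1+9\delta)\,,\qquad\delta=\left(\frac{4\pi\alpha^4\theta^4}{R^2}\right)^{1/5}.
\end{equation}
Neither leading coefficient, as $Z\to\infty$ or $\delta\to0$ respectively, can be lowered.}
\medskip

For comparison, Abreu and Visser \cite{AV} obtained $S\le A/2$ for static matter in thermal equilibrium, using the Unruh temperature as a lower bound on $T$. Local temperatures at the Unruh value are known to reproduce $A/4$ for shells \cite{PVI} and for the condensate of \cite{Yokokura}. Other local conditions that imply an area bound are given in \cite{FMW}.

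\subsection{A bound on the acceleration}
The first step adapts the differential inequalities used for Buchdahl-type bounds \cite{Andreasson}. Since $[r(1-\Gamma^2)]'=8\pi r^2\varrho\ge0$, we have $\Gamma\le1$. By (\ref{einstein}), the condition $p_\perp\le\varrho$ says that
\begin{equation}
\dot y+3\dot\Gamma\le1-y^2-\Gamma^2\le2-2y\,.
\end{equation}
Hence $\zeta=(y+3\Gamma-1)_+$ obeys $\dot\zeta\le6\Gamma-2\zeta$ almost everywhere. At the center $\zeta=2$, so $\zeta\le3$ throughout. For $k>0$ it follows that $d(r^k\zeta)/d\tau\le-2r^k\zeta+(6+3k)r^k\Gamma$. Integrating over the ball, we collect
\begin{equation}\label{tools}
y\le\min(y_+,1)+\zeta\le4\,,\qquad
\int r^k\Gamma\,d\tau=\frac{R^k}k\,,\qquad
\int r^k\zeta\,d\tau\le\left(\frac3k+\frac32\right)R^k\,.
\end{equation}
The hypothesis on $s$ gives
\begin{equation}\label{dS}
dS=4\pi r^3s\,d\tau\le c\,r^{3/2}H^{3/4}d\tau\,,\qquad c=(4\pi)^{1/4}\alpha\,.
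\end{equation}

\subsection{The redshift bound}
Put $X=r^2\Gamma$, so that $\int X\,d\tau=R^2/2$. H\"older's inequality applied to (\ref{dS}) gives
\begin{equation}\label{holder}
S\le c\left(\frac{R^2}2\right)^{1/4}J^{3/4}\,,\qquad J=\int X^{2/3}\,\frac H\Gamma\,d\tau\,.
\end{equation}
By (\ref{H}), $H/\Gamma=y+2\Gamma-\dot X/X$. The last term contributes $-\frac32X(R)^{2/3}<0$ to $J$. Using $X^{2/3}\le r^{4/3}$, Eq.~(\ref{tools}) and H\"older's inequality once more,
\begin{equation}
J\le\int X^{2/3}\min(y_+,1)\,d\tau+\int r^{4/3}(\zeta+2\Gamma)\,d\tau
\le\left(\frac{R^2}2\right)^{2/3}Z^{1/3}+\frac{21}4R^{4/3}\,.
\end{equation}
Since $\frac{21}4\,2^{2/3}<9$, this proves (\ref{bound1}).

\subsection{The temperature bound}
Split the ball according to whether $\Gamma<\delta$, and let $\Phi=\min(\Gamma,\delta)$. Where $\Gamma<\delta$ we use $dS\le(2\pi/\theta)\,r^2H\,d\tau$ and $H\le\Gamma+\delta\zeta-\dot\Phi$. The right side of the last inequality is nonnegative almost everywhere on the rest of the ball, so we may integrate it over the whole ball. Integration by parts gives $-\int r^2\dot\Phi\,d\tau\le\delta R^2$. By (\ref{tools}), this region contributes at most
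\begin{equation}
\frac{2\pi}\theta\left(\frac{R^2}2+3\delta R^2+\delta R^2\right)=\frac{\pi R^2}\theta\,(1+8\delta)\,.
\end{equation}

Where $\Gamma\ge\delta$ we use (\ref{dS}). From $H\le4\Gamma-\dot\Gamma$, an integration by parts gives $\int r^{3/2}H\,d\tau\le\frac{11}3R^{3/2}$. Also $\int_{\Gamma\ge\delta}r^{3/2}d\tau\le\frac23R^{3/2}/\delta$. By H\"older's inequality this region contributes at most
\begin{equation}
c\left(\tfrac{11}3\right)^{3/4}\left(\tfrac23\right)^{1/4}R^{3/2}\delta^{-1/4}<3cR^{3/2}\delta^{-1/4}=\frac{3\delta R^2}\theta\,.
\end{equation}
Adding the two contributions proves (\ref{bound2}).

\subsection{Saturation}
The radiation monsters (\ref{theta}) satisfy all the hypotheses. Apply the bounds to the ball $r\le L$, which contains all of their entropy. As $\eta\to0$ we have $Z\to\infty$ and $\delta^5=16\pi^4\eta\to0$. By (\ref{theta}) and (\ref{Z}), the ratios of $S$ to the right sides of (\ref{bound1}) and (\ref{bound2}) tend to
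\begin{equation}
\left(\frac{1-r_0^2}\lambda\right)^{3/4}\qquad\text{and}\qquad\frac{1-r_0^2}\lambda\,,
\end{equation}
respectively. Both approach $1$ as $r_0\to0$ and $\lambda\to1$. The leading coefficients are therefore sharp, even among radially stable stars. If stability is not required, the envelope can be made arbitrarily thin, and the bounds are also sharp on the outer surface.

Equation (\ref{bound1}) shows what the scaling $A^{3/4}$ assumes for static matter: a bounded redshift. Entropy of order $A$ requires $Z\gtrsim A$, so the exponentially large redshift of our monsters cannot be avoided.

\section{How Far Can the Fluid Be Trusted?}\label{validity}
The results above are statements about the Einstein--Maxwell--Euler equations. This section discusses their physical range, partly through estimates that are not proofs.

In the throat, both the curvature radius and the distance over which $N$ changes appreciably are of order $r$. The thermal wavelength is of order $r/\theta$, so local thermodynamics requires $\theta\gg1$. As $\theta$ falls from order $L^{1/2}$ to a large constant, the entropy (\ref{theta}) passes through every scaling from $A^{3/4}$ to $A$. This whole range is thus occupied by static, nonsingular solutions.

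For $\theta\lesssim1$ the solutions persist, but the relation $s\propto T^3$ is no longer justified. Entropies above $A/4$ are then only formal. In this respect the static monsters differ from the collapsing ones of \cite{HR2}, whose radiation stays hot. The difference appears unavoidable. Assuming the covariant entropy bound \cite{Bousso}, Bousso and Shahbazi-Moghaddam \cite{BSM} proved that if a region has entropy above a quarter of its boundary area, and the light rays entering it contract, then at least one of these rays is incomplete. Our solutions show that, for continuum matter with $\theta\gg1$, their threshold cannot be replaced by any smaller power of $A$.

Three further limitations should be stated.
\begin{itemize}
\item The stars are in hydrostatic but not thermal equilibrium, since $NT$ is not constant. This is why they are not among the entropy extrema of \cite{SWZ}. Heat conduction, electric conduction and pair creation, all absent from the perfect fluid model, would make them evolve.
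\item We have not proved nonradial or nonlinear stability. A local buoyancy estimate suggests that the throat convects when its temperature falls outward, as it does for $\nu=-4$. For this reason we left $\nu$ free. Unbounded entropy, area scaling and radial stability hold for every $\nu$.
\item We have treated charge as continuous. With elementary charge $e$, about $M/e$ carriers are spread over about $M^2/\theta^4$ curvature volumes, so one expects to need $\theta^4\gg eM$. Area scaling then requires a very weakly coupled gauge field. At fixed $e$ this estimate limits the construction to $S\lesssim A^{7/8}$, still far above $A^{3/4}$.
\end{itemize}

These solutions bear on the statistical mechanics proposed in \cite{HR2}, where states with $S>A/4$ are to be removed from the state space. Static monsters with $\theta\gg1$ would survive that removal. In the fluid model, horizonless matter then still carries entropy proportional to $A$, and not merely to $A^{3/4}$. Moreover, a rule that discarded only singular spacetimes would leave every member of our family in place.

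\section{Conclusions}
Monsters need neither a white hole nor a black hole. With a Maxwell field, classical general relativity admits static, geodesically complete and radially stable fluid stars of fixed mass and area whose entropy is unbounded. They obey the dominant and strong energy conditions and have uniformly small curvature when $M$ is large.

For static spherical radiation under the dominant energy condition, the greatest possible entropy grows as $A^{3/4}Z^{1/4}$ with the logarithmic redshift $Z$. It is asymptotically $A/4\theta$ when the temperature is kept above $\theta/2\pi r$. The static monsters attain both laws with their sharp coefficients, and they reach the Bekenstein--Hawking value just where local thermodynamics ceases to apply. Whether any of them is stable against nonspherical perturbations remains open.

\begin{thebibliography}{99}
\bibitem{tHooft} G.~'t~Hooft, arXiv:gr-qc/9310026.
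\bibitem{SWZ} R.~D.~Sorkin, R.~M.~Wald and Z.~J.~Zhang, Gen.\ Rel.\ Grav.\ {\bf 13}, 1127 (1981).
\bibitem{HR1} S.~D.~H.~Hsu and D.~Reeb, Phys.\ Lett.\ B {\bf 658}, 244 (2008), arXiv:0706.3239.
\bibitem{HR2} S.~D.~H.~Hsu and D.~Reeb, Mod.\ Phys.\ Lett.\ A {\bf 24}, 1875 (2009), arXiv:0908.1265.
\bibitem{Bahrami} S.~Bahrami, arXiv:1611.04044.
\bibitem{BFL} R.~Bousso, B.~Freivogel and S.~Leichenauer, arXiv:1003.3012.
\bibitem{Banks} T.~Banks, W.~Fischler, A.~Kashani-Poor, R.~McNees and S.~Paban, Class.\ Quant.\ Grav.\ {\bf 19}, 4717 (2002).
\bibitem{Riojas} M.~Riojas and M.~J.~Strassler, arXiv:2606.30797; M.~Riojas, arXiv:2606.30798.
\bibitem{Yokokura} Y.~Yokokura, arXiv:2309.00602.
\bibitem{MP} S.~D.~Majumdar, Phys.\ Rev.\ {\bf 72}, 390 (1947); A.~Papapetrou, Proc.\ Roy.\ Irish Acad.\ A {\bf 51}, 191 (1947).
\bibitem{LW} J.~P.~S.~Lemos and E.~J.~Weinberg, arXiv:gr-qc/0311051.
\bibitem{MH} R.~Meinel and M.~H\"utten, arXiv:1105.3807.
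\bibitem{LZ} J.~P.~S.~Lemos and V.~T.~Zanchin, arXiv:1004.3574.
\bibitem{Glazer} I.~Glazer, Ann.\ Phys.\ {\bf 101}, 594 (1976).
\bibitem{Chandra} S.~Chandrasekhar, Astrophys.\ J.\ {\bf 140}, 417 (1964).
\bibitem{MS} C.~W.~Misner and D.~H.~Sharp, Phys.\ Rev.\ {\bf 136}, B571 (1964); J.~D.~Bekenstein, Phys.\ Rev.\ D {\bf 4}, 2185 (1971).
\bibitem{AV} G.~Abreu and M.~Visser, Phys.\ Rev.\ Lett.\ {\bf 105}, 041302 (2010), arXiv:1005.1132.
\bibitem{PVI} F.~Pretorius, D.~Vollick and W.~Israel, Phys.\ Rev.\ D {\bf 57}, 6311 (1998).
\bibitem{FMW} \'E.~\'E.~Flanagan, D.~Marolf and R.~M.~Wald, Phys.\ Rev.\ D {\bf 62}, 084035 (2000).
\bibitem{Andreasson} H.~Andr\'easson, arXiv:gr-qc/0702137; P.~Karageorgis and J.~G.~Stalker, arXiv:0707.3632.
\bibitem{Bousso} R.~Bousso, JHEP {\bf 07}, 004 (1999).
\bibitem{BSM} R.~Bousso and A.~Shahbazi-Moghaddam, Phys.\ Rev.\ Lett.\ {\bf 128}, 231301 (2022), arXiv:2201.11132.
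\end{thebibliography}

\end{document}
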